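\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Rem}[equation]{Remark}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Multi-valued graphs in disks]{Multi-valued graphs in embedded minimal disks; a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns the local structure of an embedded minimal disk in a ball in $\RR^3$. Colding and Minicozzi proved in \cite{CM2} that one point of large curvature forces such a disk to spiral, and that the spiral persists out to a fixed fraction of the radius of the ball. Their proof relies on the main theorem of \cite{CM1}. We give a short proof of the whole result, including the part taken from \cite{CM1}, from classical facts about minimal surfaces.

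Write $(\rho,\theta)$ for polar coordinates on the universal cover $\cP$ of $\CC\setminus\{0\}$, and put
\[
Q(a,b;\Theta)=\{a\le\rho\le b,\ |\theta|\le\Theta\}\subset\cP .
\]
The graph of a function $u$ on this set is the image of
$\bu(\rho,\theta)=(\rho\cos\theta,\rho\sin\theta,u(\rho,\theta))$.
For $\Theta=N\pi$ it is called an $N$-valued graph over $D_b\setminus D_a$. We call it a \emph{spiral} if the separation $u(\rho,\theta+2\pi)-u(\rho,\theta)$ has no zeros, and \emph{$\delta$-flat} if $|\nabla u|\le\delta$ and $|u|\le\delta\rho$.

\begin{Thm}\label{t:main}
For each positive integer $N$ and each $\epsilon>0$ there are $C_1,C_2>0$ with the following property. Suppose that $\Sigma\subset B_R$ is an embedded minimal disk with $\partial\Sigma\subset\partial B_R$, that $0<r_0<R$, and that $|A|^2(z)\ge4C_1^2r_0^{-2}$ at some $z\in\Sigma$ with $|z|\le r_0$. Then, in suitably rotated coordinates, $\Sigma$ contains an $N$-valued spiral over $D_{R/C_2}\setminus D_{2r_0}$ which has gradient at most $\epsilon$ and lies in
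$\{(x_3-z_3)^2\le\epsilon^2(x_1^2+x_2^2)\}$.
\end{Thm}

The model is a helicoid of small pitch, with $z$ on its axis.

This is theorem 0.2 of \cite{CM2} in the form that is proved there: heights are measured from the point of large curvature. The printed statement has $x_3$ in place of $x_3-z_3$. Its proof, however, applies corollary 4.14 of \cite{CM2} at the point supplied by lemma 5.1, and so moves the vertex of the cone. After halving $\epsilon$, the distinction matters only for $\rho<2r_0/\epsilon$. To keep the vertex at the origin in that range too, one must follow the axis to height zero, which neither the argument of \cite{CM2} nor ours does. Remark \ref{r:vertex} obtains that version from later work.

As in \cite{CM2}, the theorem is the combination of two statements. The first produces a small spiral and the second extends it.

\begin{Thm}\label{t:small}
For $\delta>0$, $\Omega>1$ and $\Theta\ge2\pi$ there is $L$ with the following property. If $\cB_L(0)$ is an interior ball in an embedded minimal disk, $|A|(0)=1$, and $|A|\le2$ on $\cB_L(0)$, then after a rotation $\cB_L(0)$ contains a $\delta$-flat spiral over $Q(a,\Omega a;\Theta)$ for some $a>0$.
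\end{Thm}

\begin{Thm}\label{t:extend}
For each $N$ and $\epsilon>0$ there are $\delta,\Omega,\Theta$ with the following property. If an embedded minimal disk $\Sigma\subset B_R$ with $\partial\Sigma\subset\partial B_R$ contains a $\delta$-flat spiral over $Q(1,\Omega;\Theta)$, then the part with $|\theta|\le N\pi$ extends in $\Sigma$ to an $\epsilon$-flat spiral over $Q(1,R/\Omega;N\pi)$.
\end{Thm}

The proof is shortened mainly by two arguments, which as far as I know are new in this setting. First, Theorem \ref{t:small} is proved by counting points of large curvature. If a blow up had no large flat regions, the number of such points within distance $r$ would grow like $r^4$, whereas $\RR^3$ has room for only $Cr^3$ of them. This replaces the area bounds, the decomposition into nearly stable domains, the Schoen--Simon type estimate and the doubling argument of \cite{CM2}. Second, the dilations of a catenoid whose neck passes through the origin let us apply Rad\'o's argument \cite{Ra} on all scales at once. This replaces the curvature estimate between the sheets of \cite{CM1}.

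Several other ideas are due to Colding and Minicozzi, and are proved again here in the form needed. Obtaining stability from nearby disjoint sheets, and finding such sheets along long intrinsic circles, come from \cite{CM2}. The stable barrier and its extension, the sublinear growth of the separation, and the use of catenoid foliations come from \cite{CM1}. Lemma \ref{l:tilt} plays the role of an estimate of \cite{CM4}, and Lemma \ref{l:join} is from \cite{CM3}. Lemma \ref{l:flat} is a local form of the stability lemma of Meeks, P\'erez and Ros \cite{MPR}, found independently by Colding and Minicozzi; we follow the proof in \cite{MPR}.

Throughout, $B_r$ is a Euclidean ball, $D_r$ a disk in $\{x_3=0\}$, and $\cB_r(x)$ an intrinsic ball. A ball in a surface is \emph{interior} if its closure is compact and misses the boundary. The second fundamental form is $A$, and $K=-|A|^2/2$ is the Gauss curvature. On $\RR^3$ we put $\rho=(x_1^2+x_2^2)^{1/2}$ and $e_\theta=(\cos\theta,\sin\theta,0)$. Surfaces are oriented, and embedded means injectively immersed. Spheres are taken transverse to $\Sigma$, which an arbitrarily small change of radius achieves.

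\section{Stability, slabs and fences}

In this section we list the classical results to be used and prove three short lemmas.

\begin{itemize}
\item[(A)] (Maximum principle; see \cite{CM5}.) Two minimal surfaces tangent at $q$ either agree near $q$, or meet near $q$ in $2k\ge4$ arcs issuing from $q$. In the second case the sectors between the arcs lie alternately on the two sides. If $S$ is a compact minimal surface, each component of its intersection with an open half-space meets $\partial S$. Hence $S$ lies in the convex hull of $\partial S$, and a minimal disk meets a ball that misses its boundary in disks.
\item[(B)] (\cite{Sc}.) If $\cB_r(x)$ is an interior ball in a stable minimal surface, then $|A|(x)\le C/r$ with $C$ universal.
\item[(C)] (\cite{FS}.) A minimal surface without boundary is stable exactly when $\Delta w+|A|^2w=0$ has a positive solution. If a complete Riemannian surface carries a positive solution of $\Delta w-2Kw+Pw=0$ with $P\ge0$, its universal cover is not conformally a disk.
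\item[(D)] (\cite{Os}, \cite{JM}.) The directions omitted by the Gauss map of a complete nonflat minimal surface form a set of capacity zero, and so contain no arc. A complete embedded minimal surface with one end and finite total curvature is a plane.
\item[(E)] (\cite{MY}.) Let $G$ be the closure of one of the regions into which finitely many disjoint properly embedded minimal disks cut a ball. Let $T\subset\partial G$ be a piecewise smooth closed subdisk of one of these disks. Then $\partial T$ bounds an embedded stable minimal disk $\Gamma\subset G$. Either $\Gamma=T$, or the interior of $\Gamma$ misses $\partial G$.
\end{itemize}

We also use the Harnack inequality, and the smooth pointed compactness of immersed minimal surfaces with locally bounded curvature.

We will often continue a graph along paths in $\cP$. This is possible provided each point reached has slope at most $1/2$ and is the center of an interior ball of radius $c\rho$ on which $|A|\le C/\rho$. Indeed, near such a point the surface is a graph over a disk of radius comparable to $\rho$. In an embedded surface the separation vanishes everywhere or nowhere, so the continuation of a spiral is a spiral. In a thin slab the slope bound is automatic:

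\begin{Lem}\label{l:slab}
If an interior ball $\cB_r(x)$ has $|A|\le C/r$ and lies in $\{|x_3|\le\delta r\}$ with $\delta<1$, then $|\nabla x_3|(x)\le(2+C)\sqrt\delta$.
\end{Lem}

\begin{proof}
After time $t$ along the geodesic from $x$ in the direction $\nabla x_3$, the height has increased by at least $t|\nabla x_3|(x)-Ct^2/r$ and by at most $2\delta r$. Take $t=\sqrt\delta\,r$.
\end{proof}

A \emph{weight} on a surface with induced metric $g$ is a positive, intrinsically $1$-Lipschitz function $d$ with $d\ge|x|$. Let $U_t(p)$ be the ball of radius $t$ in the metric $d^{-2}g$. A path from $p$ of weighted length less than $t$ satisfies
\begin{equation}\label{e:weight}
e^{-t}d(p)<d<e^td(p),\qquad \text{Length}<e^td(p).
\end{equation}
Also, $\cB_{d(p)/2}(p)\subset U_1(p)$.

\begin{Lem}\label{l:flat}
For each $\eta>0$ there is $\mu(\eta)$ such that, if $d$ is a weight on a stable minimal surface and $U_{\mu(\eta)}(p)$ is interior, then $d(p)|A|(p)\le\eta$.
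\end{Lem}

\begin{proof}
Otherwise take counterexamples with $d(p_j)=1$ and $U_j(p_j)$ interior. By (B), $d|A|\le C$ on $U_{j-1}(p_j)$. A subsequence converges to a nonflat stable surface with a weight for which $d^{-2}g$ is complete. Delete the discrete set where $x=0$. On what remains, $\tilde g=|x|^{-2}g\ge d^{-2}g$ is complete, and
\[
\tilde K=|x|^2(K+\Delta\log|x|),\qquad |x|^2\Delta\log|x|=2\big(1-|\nabla|x||^2\big)\ge0 .
\]
A positive solution of $\Delta w+|A|^2w=0$ therefore solves $\tilde\Delta w-2\tilde Kw+Pw=0$ with $P\ge0$. By (C) the universal cover is conformally $\CC$. There $w$ is positive and superharmonic, hence constant. So $A=0$, a contradiction.
\end{proof}

Next let $S$ be a compact embedded minimal disk whose interior contains a spiral $u$ over $Q(a,b;\Theta)$. The curve $\bu(a,\cdot)$ is its \emph{inner edge}. If the separation is positive, the \emph{gap} over $(\rho,\theta)$ is the open vertical segment from $\bu(\rho,\theta)$ to $\bu(\rho,\theta+2\pi)$.

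Fix $a\le c<r<b$. By (A), for each $|\theta|\le\Theta$ there is a simple arc $\lambda_\theta\subset S$ that follows $\bu(\cdot,\theta)$ from $\rho=c$ to $\rho=r$ and then stays in $\{x\cdot e_\theta>r\}$ until it first reaches $\partial S$. For $\theta_1<\theta_2$ define the \emph{fence}
\[
\Phi(\theta_1,\theta_2)=\lambda_{\theta_1}\cup\bu(\{c\}\times[\theta_1,\theta_2])\cup\lambda_{\theta_2}.
\]
Its part in $\{\rho\le r\}$ is the graph of $u$ over three sides of a rectangle.

\begin{Lem}\label{l:fence}
If $a<c<\rho\le r$ and $\theta_1<\theta<\theta_2$, then $\Phi(\theta_1,\theta_2)$ separates $\bu(\rho,\theta)$ from the inner edge in $S$.
\end{Lem}

\begin{proof}
The radial curve from $\bu(a,\theta)$ to $\bu(\rho,\theta)$ crosses the fence exactly once. A return path avoiding the fence would give a loop with odd intersection number with a path whose ends are on $\partial S$. This is impossible in a disk.
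\end{proof}

\section{Counting points of large curvature}

In this section we prove Theorem \ref{t:small}. An \emph{$L$-ball of scale $s$} is an interior ball $\cB_{Ls}(y)$ in a simply connected embedded minimal surface, such that $|A|(y)=1/s$ and $|A|\le2/s$ on the ball. These are found in the usual way:

\begin{Lem}\label{l:pick}
In such a surface, an interior ball $\cB_r(z)$ with $r|A|(z)\ge2L$ contains an $L$-ball with $Ls\le r/2$.
\end{Lem}

\begin{proof}
Let $y$ maximize $(r-\dist(z,\cdot))|A|$ and put $s=1/|A|(y)$. The first factor is at least $2Ls$ at $y$, so it drops by at most half on $\cB_{Ls}(y)$.
\end{proof}

Embeddedness enters through the following standard observation. Suppose that, over each compact subdomain of a connected minimal surface $S$, the embedded minimal surfaces $S_j$ eventually contain two different normal graphs tending to zero. The difference of the two functions has no zeros, and it solves a linear equation that converges to the Jacobi equation. Normalize it to be $1$ at one point. By the Harnack inequality, a subsequence converges to a positive Jacobi field, so $S$ is stable. This has the following consequence.

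\begin{Lem}\label{l:crowd}
Suppose that the embedded minimal surfaces $S_j$ contain $n_j\to\infty$ disjoint pointed domains, and that the family of all these domains is precompact for smooth pointed convergence. Then, along a subsequence, one can choose one domain in each $S_j$ so that the limit is stable.
\end{Lem}

\begin{proof}
The convergence is metrizable. By the pigeonhole principle, two of the domains in $S_j$ are at distance $o(1)$ from each other. Along a subsequence they have the same limit, and the observation applies.
\end{proof}

When the domains carry weights, we include locally uniform convergence of the weights in the notion of convergence.

\begin{Lem}\label{l:balls}
\begin{enumerate}
\item A sequence of $L$-balls of scale $1$ centered at $0$, with $L\to\infty$, has a subsequence converging to a complete, simply connected, embedded minimal surface $M$ with $|A|\le2$ and infinite total curvature.
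\item Given $\Lambda$, if $L$ is large then every $L$-ball has $\int|K|\ge\Lambda$.
\item There is $L_0$ such that, for every $t>0$, a surface contains at most $L_0$ disjoint $L_0$-balls with scales in $[t,2t]$ and centers in a given Euclidean ball of radius $t$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $K\le0$, the Gauss--Bonnet theorem shows that the exponential map is a diffeomorphism onto each $L$-ball. So the limit $M$ is complete and simply connected. It is not flat, and hence is unstable by (B).

Suppose two points of $M$ have the same image. The sheets through them are limits of disjoint surfaces, so they cannot cross, and by (A) they agree. By analytic continuation, $M$ has an isometry that preserves the immersion and takes one point to the other. The $L$-balls are then normal graphs over $M$ in two ways, which makes $M$ stable. Thus $M$ is embedded, and (D) completes (1).

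Part (2) follows from (1) by contradiction. If (3) failed, we could rescale to $t=1$ and obtain from Lemma \ref{l:crowd} a complete stable nonflat limit, contrary to (B).
\end{proof}

Fix $M$ as in (1), and take the weight $d=\dist_M(0,\cdot)$ on $M\setminus\{0\}$. Put $\kappa(r)=\int_{\cB_r(0)}|K|$, so that $\kappa(r)\to\infty$, and let $\ell(r)$ be the length of $\partial\cB_r(0)$. The Gauss--Bonnet theorem gives $\ell'=2\pi+\kappa$, and therefore
\begin{equation}\label{e:length}
\ell(2r)\ge r\,\kappa(r).
\end{equation}

\begin{Pro}\label{p:count}
For every $k$ there are points $p\in M$, with $d(p)$ arbitrarily large, such that $d|A|\le1/k$ on $U_k(p)$.
\end{Pro}

\begin{proof}
Put $\mu=\mu(1/(2k))+k$ and $b=2e^{\mu+2}$. Choose $L\ge L_0$ so that every $L$-ball has $\int|K|\ge4b^{10}$.

By \eqref{e:length}, the circle $\{d=2r/b\}$ contains
\[
n(r)=\lfloor b^{-2}\kappa(r/b)\rfloor
\]
points that are at least $br$ apart along the circle. Move them radially out to points $p_i$ with $d(p_i)=r$. We claim that the balls $U_{\mu+2}(p_i)$ are disjoint. By \eqref{e:weight}, they lie in $\{2r/b<d<br/2\}$, and if two of them met, their centers would be joined in this region by a path shorter than $br$. This is impossible because radial projection to the inner circle does not increase length when $K\le0$.

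Call $p_i$ \emph{bad} if $U_{\mu+2}(p_i)$ contains an $L$-ball. Suppose that for all large $r$ at least half of the $p_i$ are bad. Then for large $r$
\[
\kappa(br)\ge4b^{10}\,n(r)/2\ge b^8\kappa(r/b).
\]
Iterating gives $n(r)\ge cr^4$ for large $r$, with $c>0$. On the other hand, these disjoint $L$-balls have centers in $B_{br}$ and scales in $[1/2,br]$. Sorting the scales dyadically and using Lemma \ref{l:balls}(3), we get
\[
n(r)/2\le\sum_{j\ge-1}CL_0\,(br/2^j)^3\le C'r^3 .
\]
This is a contradiction.

Hence, along some sequence $r_j\to\infty$, the number of points that are not bad tends to infinity. At each of them, Lemma \ref{l:pick} gives $d|A|\le4L$ on $U_{\mu+1}(p_i)$. Rescale by $1/r_j$. By Lemma \ref{l:crowd}, some sequence of these balls has a stable limit. By Lemma \ref{l:flat}, the limit has $d|A|\le1/(2k)$ on the closed weighted ball of radius $k$. The proposition follows from smooth convergence.
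\end{proof}

\begin{proof}
(of Theorem \ref{t:small}). Spirals persist under small smooth perturbations. By Lemma \ref{l:balls}(1), it is thus enough to find arbitrarily flat spirals over $Q=Q(1/2,\Omega+3;\Theta+1)$ in rescaled and rotated copies of $M$.

Take $p_k$ from Proposition \ref{p:count} with $r_k=d(p_k)\to\infty$, and rescale so that $d(p_k)=1$. Let $x\in U_{\sqrt k}(p_k)$. Follow the geodesic from $x$ towards $0$ until $d=e^{-\sqrt k}d(x)$. This segment has weighted length $\sqrt k$, so its direction in $\RR^3$ turns by at most $k^{-1/2}$. Consequently
\[
|x/d(x)-\nabla d(x)|\le k^{-1/2}+2e^{-\sqrt k}.
\]
Similarly, the normal at $x$ is within $k^{-1/2}$ of the normal at $p_k$. Rotate so that the latter is vertical and $p_k$ has $\theta=0$. Then, uniformly on $U_{\sqrt k}(p_k)$, the slope tends to $0$, $x_3/d\to0$, and $\rho/d\to1$. So vertical projection is almost a local isometry from the weighted metric to the metric $\rho^{-2}d\rho^2+d\theta^2$. For large $k$, lifting paths gives a graph through $p_k$ of a function $u_k$ on $Q$, and $u_k\to0$ in $C^1$.

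If the separation of $u_k$ vanished, its graph over $\{1/2\le\rho\le3\}$ would be a compact annulus of bounded area, with $d<1$ on one boundary curve and $d>2$ on the other. It would then contain the connected set $\{1\le d\le2\}$. But by \eqref{e:length} that set has area at least $\ell(r_k)/r_k\to\infty$. So $u_k$ is a spiral for large $k$.
\end{proof}

\section{Spirals in stable disks}

We next prove a version of Theorem \ref{t:extend} for stable disks that may have boundary inside the ball. Two facts about the minimal surface equation are needed. The first bounds the growth of the separation, and the second prevents a sheet from tilting over many scales.

\begin{Lem}\label{l:harnack}
There are $C,k_0,\epsilon_0>0$ such that the following hold whenever $w>0$ is the difference of two solutions of the minimal surface equation.
\begin{enumerate}
\item If both solutions have gradient at most $1$ on a disk of radius $r$, then $|\nabla w|\le Cw/r$ at its center.
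\item If both have gradient at most $\epsilon_0$ on $Q(r/k_0,k_0r;k_0)$, then $|\nabla w|\le w/(2r)$ at $(r,0)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take $r=1$. The function $w$ solves a uniformly elliptic equation $\partial_i(a_{ij}\partial_jw)=0$ whose coefficients have interior derivative bounds. The Harnack and Schauder estimates give (1).

Suppose (2) fails along a sequence with $k_0\to\infty$ and $\epsilon_0\to0$. Then $a_{ij}\to\delta_{ij}$, and a subsequence of $w/w(1,0)$ converges to a nonconstant positive harmonic function on $\cP$. As $\cP$ is conformally $\CC$, there is no such function.
\end{proof}

\begin{Lem}\label{l:tilt}
Let $v$ solve the minimal surface equation on $\{a\le\rho\le b,\ 0\le\theta\le2\pi\}$, with
\[
|\nabla v|\le1,\qquad\rho|\Hess v|\le\eta,\qquad|\nabla v(\rho,2\pi)-\nabla v(\rho,0)|\le\eta\,(a/\rho)^{1/2}.
\]
Then the oscillation of $\nabla v$ is at most $C\eta$, where $C$ is universal.
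\end{Lem}

\begin{proof}
Put $s=\log(\rho/a)\in[0,s_1]$ and $(p,q)=(v_{x_1},v_{x_2})$. Let
\[
h=p_s^2+p_\theta^2+q_s^2+q_\theta^2=\rho^2|\Hess v|^2\le\eta^2 .
\]
By the equation, the eigenvalues of $\Hess v$ have opposite signs and their sizes differ by a factor of at most $2$. Hence $p_\theta q_s-p_sq_\theta=-\rho^2\det\Hess v\ge h/3$. Define
\[
E(s)=\int_0^{2\pi}h\,d\theta,\qquad I(s)=-\int_0^{2\pi}\big(p-p(s,0)\big)q_\theta\,d\theta .
\]
By the Cauchy--Schwarz inequality, $|I|\le\pi E\le C\eta^2$. Write $[p]=p(s,2\pi)-p(s,0)$, and likewise $[q]$. Integration by parts gives
\[
I'=\int_0^{2\pi}(p_\theta q_s-p_sq_\theta)\,d\theta+p_s(s,0)[q]-q_s(s,2\pi)[p]\ge E/3-2\eta^2e^{-s/2}.
\]
Multiply by $\phi=\exp(\min\{s,s_1-s\}/20)$ and integrate by parts in $s$:
\[
\frac13\int\phi E\le C\eta^2+\int|\phi'||I|\le C\eta^2+\frac\pi{20}\int\phi E .
\]
Thus $\int\phi E\le C\eta^2$. Since $\int\phi^{-1}\le40$, we get $\int\sqrt E\le C\eta$. This bounds the total variation in $s$ of the average of $\nabla v$ over $\theta$. For fixed $s$, the oscillation of $\nabla v$ is at most $2\pi\eta$.
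\end{proof}

\begin{Pro}\label{p:stable}
For $\epsilon>0$ and $m_0$ there are an integer $m\ge m_0$ and constants $\Omega_1\ge20$, $\delta_1>0$ with the following property. Let $\Gamma\subset\overline{B_R}$ be a compact embedded stable minimal disk whose interior contains a $\delta_1$-flat spiral $v$ over $Q(2,\Omega_1;2\pi m)$. Suppose that a connected set $Z\subset\Gamma\cap\{x_1\le2\}$ satisfies
\[
\bv(2,0)\in Z,\qquad\partial\Gamma\subset Z\cup\partial B_R,\qquad Z\setminus\partial\Gamma\subset\{\rho\le2\}.
\]
Then $v$ extends in the interior of $\Gamma$ to an $\epsilon$-flat spiral over $Q(2,R/\Omega_1;2\pi m)$.
\end{Pro}

\begin{proof}
We may assume that $\epsilon\le\min\{\epsilon_0/2,1/10\}$ and that the separation $w$ is positive. Use the weight $d=|x|$ on $\Gamma\setminus\{0\}$. Put $k=2(\log k_0+k_0+2\pi)$, let $\eta$ be a small universal multiple of $\epsilon$, and choose
\[
\mu=\mu(\eta)+k+1,\qquad m>e^{2\mu}+m_0+1,\qquad r_1=10e^\mu,\qquad\Omega_1=2r_1 .
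\]
The constant $\delta_1$ is chosen last. There is nothing to prove unless $R>\Omega_1^2$.

Let $t$ be the supremum of the radii, at most $R/\Omega_1$, out to which $v$ extends with $|\nabla v|\le\epsilon$. Radial integration gives $|v|\le\epsilon\rho$. We will show, for $r_1\le r<t$ and $|\theta|\le2\pi m$, that $\cB_{r/8}(\bv(r,\theta))$ is interior with $|A|\le C/r$, and that $|\nabla v|(r,\theta)\le\epsilon/2$. Then $v$ continues past $t$ with gradient at most $\epsilon$, which proves the proposition.

\emph{Step 1: the boundary is far away.} Use fences with $c=3$ and the given $r$, and write $\Phi_j=\Phi(-j\pi,j\pi)$. The set $Z$ misses $\Phi_{2m}$ and meets the inner edge. By Lemma \ref{l:fence}, every path from $\bv(r,\theta)$ to $Z$ meets $\Phi_{2m}$. If the path has length at most $r/4$, it does so at a point with $x_1\ge3r/4$, and then it cannot reach $\{x_1\le2\}$. So $\cB_{r/4}(\bv(r,\theta))$ is interior, and (B) gives the curvature bound.

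The point $p=\bv(r,0)$ is much farther from the boundary. For $1\le j<2m$, the arcs $\lambda_{\pm(j+1)\pi}$ and $\lambda_{\pm j\pi}$ lie on opposite sides of $\{x_1=0\}$. Hence the former, prolonged radially to the inner edge, miss $\Phi_j$. By Lemma \ref{l:fence}, $\Phi_j$ separates them from $p$.

Suppose a path of weighted length less than $\mu$ joins $p$ to $\partial\Gamma$. By \eqref{e:weight}, it has length less than $2e^\mu r$ and lies in $\{e^{-\mu}r<|x|<2e^\mu r\}$. So it misses $\partial B_R$ and the curve $\bv(3,\cdot)$, and it ends on $Z$. Before reaching $Z$ it must meet one of $\lambda_{\pm2m\pi}$, before that one of $\lambda_{\pm(2m-1)\pi}$, and so on. Where it meets $\lambda_{\pm j\pi}$ we have $(-1)^jx_1\ge e^{-\mu}r/2$. Its length is therefore at least $(2m-1)e^{-\mu}r>2e^\mu r$, a contradiction. Lemma \ref{l:flat} now gives
\begin{equation}\label{e:middle}
|x||A|\le\eta\quad\text{on }U_k(p).
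\end{equation}

\emph{Step 2: the separation is sublinear.} By \eqref{e:middle}, the normal on $U_k(p)$ stays within $k\eta\le\epsilon/2$ of the normal at $p$. Lifting paths from $p$, we continue $v$ over $Q(r/k_0,k_0r;k_0+2\pi)$ with gradient at most $2\epsilon$. By the choice of $k$, the lifts stay in $U_k(p)$. Lemma \ref{l:harnack}(2) gives $\partial_\rho\log w(r,0)\le1/(2r)$. This holds for every $r\in[r_1,t)$, so
\[
w(r,0)\le2\delta_1(r_1r)^{1/2}.
\]
By Step 1, near each $\bv(r,\theta)$ the surface is a graph of gradient at most $1$ over a disk of radius comparable to $r$. Lemma \ref{l:harnack}(1) then gives $|\nabla w|\le Cw/r$ on every sheet. Integrating in $\theta$, we obtain
\begin{equation}\label{e:sep}
|\nabla w|(r,\theta)\le C_m\delta_1(r_1/r)^{1/2},
\end{equation}
where $C_m$ depends only on $m$.

\emph{Step 3: the sheets do not tilt.} By \eqref{e:middle}, $\rho|\Hess v|\le3\eta$ for $r_1\le\rho<t$ and $0\le\theta\le2\pi$. If $C_m\delta_1\le\eta$, then \eqref{e:sep} and Lemma \ref{l:tilt} give $|\nabla v|\le\delta_1+C\eta$ there. Passing from sheet to sheet with \eqref{e:sep}, we get $|\nabla v|\le\delta_1+C\eta+mC_m\delta_1$ on all sheets. This is at most $\epsilon/2$ when $\eta/\epsilon$ and then $\delta_1$ are small.
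\end{proof}

\section{Rad\'o's argument between the sheets}

We now prove Theorem \ref{t:extend}. The plan is to place a stable spiral in the gaps of the given one and to extend it by Proposition \ref{p:stable}. This traps the sheets of $\Sigma$ in a thin region, where Rad\'o's argument restricts their normals. We first need to know that whatever lies in the initial gaps is attached to the spiral nearby.

\begin{Lem}\label{l:join}
There are $R_1,\delta_2>0$ with the following property. Let $\Sigma\subset B_R$ be an embedded minimal disk with $\partial\Sigma\subset\partial B_R$ and $R>R_1$. Suppose it contains a $\delta_2$-flat spiral $u$ with positive separation over $[1,3]\times[\theta-\pi,\theta+3\pi]$. Then each $x\in\Sigma$ in the gap over $(2,\theta)$ can be joined to the spiral in $\Sigma\cap B_{R_1}$.
\end{Lem}

\begin{proof}
Otherwise, in a ball of radius between $R_1/2$ and $R_1$, the spiral and $x$ lie in different disks $S_0,S_1\subset\Sigma$. Apply (E) to the region between them, with $T=S_1$. The resulting stable disk misses $S_0$, and it either equals $S_1$ or separates $S_0$ from the interior of $S_1$. So it meets the gap over $(2,\theta)$ at some point $x'$.

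Its intrinsic ball $\cB_{1/2}(x')$ cannot leave the gaps, and thus lies in $\{|x_3|\le3\delta_2\}$. Take $R_1$ large and $\delta_2$ small. By (B) and Lemma \ref{l:slab}, the stable disk contains the graph through $x'$ of a single-valued function $h$ on $D_3$. But $h-u$ is positive at $(2,\theta)$ and negative at $(2,\theta+2\pi)$, so this graph meets $S_0$, a contradiction.
\end{proof}

We will use the catenoids $(x_1-\alpha)^2+x_2^2=\alpha^2\cosh^2(x_3/\alpha)$ with $\alpha>0$. They are dilations of one another and all pass through $0$. Their equation can be written
\begin{equation}\label{e:cat}
2\alpha x_1+\alpha^2\sinh^2(x_3/\alpha)=\rho^2 .
\end{equation}
Fix $x$ with $x_1>0$ and $|x_3|<\rho/10$. The left side is convex in $\alpha$, as its series expansion shows. It is less than $\rho^2$ at $\alpha=\rho/4$ and tends to infinity with $\alpha$. So \eqref{e:cat} has exactly one root $\alpha=f(x)>\rho/4$, and this root is simple. The function $f$ is smooth and homogeneous of degree one, so $\nabla f\ne0$. Its level sets are minimal. The second term in \eqref{e:cat} is at most $\rho^2/2$ for $\alpha\ge\rho/4$, whence
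\begin{equation}\label{e:f}
\frac{\rho}{4\cos\theta}\le f\le\frac{\rho}{2\cos\theta}.
\end{equation}
Let $f_\beta$ be $f$ rotated through the angle $\beta$ about the $x_3$-axis.

\begin{Lem}\label{l:gauss}
Let $q$ be a point over $(r,\theta_0)$ in an embedded minimal disk. Suppose that $\cB_{r/4}(q)$ is interior and lies in $\{|x_3|\le\rho/20\}$, and that no $f_\beta$ with $|\beta-\theta_0|\le\pi/6$ has a critical point on this ball. Then $|A|\le C/r$ on $\cB_{r/8}(q)$, with $C$ universal.
\end{Lem}

\begin{proof}
Take $r=1$ and $\theta_0=0$, so that $|\theta|\le\arcsin(1/4)<\pi/6$ on the ball. If there is no such $C$, Lemma \ref{l:pick} gives $L_j$-balls in a sequence of counterexamples, with $L_j\to\infty$ and with centers converging to a point $y$. After rescaling, a subsequence converges to a complete nonflat minimal surface.

Its Gauss map omits $\nu_\beta=\nabla f_\beta(y)/|\nabla f_\beta(y)|$ for $|\beta|\le\pi/6$. Indeed, the Gauss map has nonzero local degree at every point. If it took the value $\nu_\beta$, then for large $j$ the normal would equal $\nabla f_\beta/|\nabla f_\beta|$ somewhere in the $L_j$-ball.

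The horizontal part of $\nu_\beta$ is a positive multiple of $(y_1,y_2,0)-f_\beta(y)e_\beta$. This is radial only when $\beta=\theta(y)$. So $\beta\mapsto\nu_\beta$ is a nonconstant path, contrary to (D).
\end{proof}

\begin{proof}
(of Theorem \ref{t:extend}). Let $\epsilon_1\le\min\{\epsilon,1/20\}$ be small; it is fixed in Step 4 in terms of $\epsilon$. Take $m\ge N+4$, $\Omega_1$ and $\delta_1$ from Proposition \ref{p:stable} applied with $\epsilon_1$. Put
\[
n=2m+5,\qquad\Theta=(n+1)\pi,\qquad\Omega=8\Omega_1+2R_1,\qquad t=R/\Omega_1,
\]
and let $\delta$ be small. We may assume that $R>\Omega^2$ and, after a reflection, that the given spiral $u$ has positive separation. All fences below are built on $u$ in $\Sigma$, with $r=\Omega/2$.

\emph{Step 1: the barrier.} Let $\sigma=\Phi(-n\pi,n\pi)$ with $c=1$. Since $n$ is odd, its two arcs $\lambda_{\pm n\pi}$ lie in $\{x_1<0\}$. They are disjoint. To see this, consider the fence $\Phi(0,\Theta)$ with $c=3$, whose two arcs lie in $\{x_1>0\}$. By Lemma \ref{l:fence}, it separates $\lambda_{n\pi}\cap\{\rho>3\}$ from the inner edge, and hence from $\lambda_{-n\pi}$.

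So $\sigma$ is a simple arc, and it cuts off a subdisk $T\subset\Sigma$ containing $\bu(Q(1,r;n\pi))$. Let $\Gamma$ be given by (E), on either side of $\Sigma$. If $\Gamma=T$, the theorem follows from Proposition \ref{p:stable} with $v=u$ and $Z=\sigma\cup\bu([1,2]\times\{0\})$. So assume that the interior of $\Gamma$ misses $\Sigma$.

The curve $\partial\Gamma$ meets the topological sphere $V=\partial\{\rho\le2,\ |x_3|\le2\}$ only at the two points $\bu(2,\pm n\pi)$, and it crosses $V$ there. Since $\Gamma$ is a disk, these points lie in one component $Y$ of $\Gamma\cap V$. The curve $\bu(\{2\}\times[0,2\pi])$, together with the gap over $(2,0)$, is a Jordan curve that separates them in $V$. As $\Gamma$ misses the interior of $T$, the set $Y$ contains a point $x_0$ of that gap.

The gaps over $Q(3/2,2\Omega_1;2\pi m+1)$ miss $\partial\Gamma$, and the sheets that bound them miss $\Gamma$. Hence, if $x\in\Gamma$ is in a gap over $Q(2,\Omega_1;2\pi m)$, the ball $\cB_{\rho(x)/4}(x)\subset\Gamma$ is interior and stays in the gaps. By (B) and Lemma \ref{l:slab}, we can continue $\Gamma$ from $x_0$ as a $C\sqrt\delta$-flat graph $v$ over $Q(2,\Omega_1;2\pi m)$, with
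\begin{equation}\label{e:interlace}
u(\rho,\theta)<v(\rho,\theta)<u(\rho,\theta+2\pi).
\end{equation}
In particular, $v$ is a spiral. For $\delta$ small, Proposition \ref{p:stable} with $Z=\sigma\cup Y$ extends $v$ to an $\epsilon_1$-flat spiral over $Q(2,t;2\pi m)$. This spiral misses $\Sigma$.

\emph{Step 2: a trapped sheet has only one inner boundary arc.} For $|\beta|\le(N+1)\pi$, let $W_\beta\subset\RR^3$ be the region given by
\[
2\le\rho<t,\qquad|\theta-\beta|<\pi/2,\qquad v(\rho,\theta-2\pi)<x_3<v(\rho,\theta).
\]
By \eqref{e:interlace} it contains the arc $\gamma_\beta=\{\bu(2,\theta):|\theta-\beta|<\pi/2\}$. Let $F_\beta$ be the component of $\Sigma\cap W_\beta$ containing $\gamma_\beta$. We claim that
\begin{equation}\label{e:onearc}
F_\beta\cap\{\rho=2\}=\gamma_\beta .
\end{equation}

The fence $\Phi(\beta-\pi,\beta+\pi)$ with $c=3/2$ misses $F_\beta$, so it separates $F_\beta$ from the inner edge. Suppose $x\in F_\beta\setminus\gamma_\beta$ has $\rho=2$. By \eqref{e:interlace}, $x$ lies in a gap of $u$, so Lemma \ref{l:join} joins it to the graph of $u$ by a path in $\Sigma\cap B_{R_1}$. This path first meets the graph on the inner edge or on one of the sides $\theta=\pm\Theta$. Until then it misses the fence, because the part of the fence in $B_{R_1}$ lies on the graph. Continuing along the side if necessary, we reach the inner edge without meeting the fence. This contradiction proves \eqref{e:onearc}.

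\emph{Step 3: there are no critical points.} We claim that $f_\beta|_{F_\beta}$ has no critical point $q$ with $\rho(q)>2$ and $2\le f_\beta(q)<t/4$. Suppose that $q$ is one, and put $\alpha=f_\beta(q)$. To simplify the notation, take $\beta=0$ and drop the subscript.

Some vertical line meets $\Sigma$ three times, so $\Sigma$ is not part of a catenoid with vertical axis. By (A), $f$ has no local maximum or minimum on $F\setminus\gamma$. Moreover, $q$ is surrounded by at least four sectors on which $f-\alpha$ alternates in sign.

The set $F\cap\{f\le\alpha\}$ is compact, by \eqref{e:f} and because $\Sigma$ misses the graph of $v$. So $f$ attains a minimum on each component of $F\cap\{f<\alpha\}$, and by \eqref{e:onearc} each component meets $\gamma$. On $\gamma$, the condition $f<\alpha$ reads
\[
4\alpha\cos\theta+\alpha^2\sinh^2(u(2,\theta)/\alpha)>4 .
\]
This holds for $|\theta|\le\pi/4$. On each of the two remaining intervals the left side decreases as $|\theta|$ grows, since the derivative of its second term is $O(\delta^2)$, uniformly for $\alpha\ge2$. Hence $\gamma\cap\{f<\alpha\}$ is connected, and so is $F\cap\{f<\alpha\}$.

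Joining two of the negative sectors at $q$, we obtain a Jordan curve $J\subset F$ through $q$ with $f<\alpha$ on $J\setminus\{q\}$. It has a positive sector on each side. Let $\Sigma_J\subset\Sigma$ be the disk that it bounds. By the convex hull property, $\Sigma_J\subset\{x_1>0,\ \rho<t\}$. Since $\Sigma_J$ misses the graph of $v$, it could leave $F$ only across $\gamma$, into points $\bu(\rho,\theta)$ with $\rho<2$. Such points lie outside $\Sigma_J$, because the curve $\bu(\rho,\cdot)$ joins them to $\{x_1<0\}$ without meeting $J$.

Thus $\Sigma_J\subset F$. Since $\Sigma_J$ contains points of a positive sector, $f$ has an interior maximum on $\Sigma_J$. This contradicts (A) and proves the claim.

\emph{Step 4: the extension.} Fix $|\theta_0|\le N\pi$. Suppose that $u$ has been continued along the ray $\theta=\theta_0$ to a point $q\in\Sigma$ with $16\le\rho(q)\le t/8$. Since $\Sigma$ misses the graph of $v$, the ball $\cB_{\rho(q)/4}(q)$ lies in $F_\beta$ whenever $|\beta-\theta_0|\le\pi/6$. On this ball $|\theta-\beta|\le\pi/3$, so \eqref{e:f} gives $2\le f_\beta<t/4$.

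By Step 3 and Lemma \ref{l:gauss}, $|A|\le C/\rho(q)$ on the ball of half the radius. That ball lies in $\{|x_3|\le2\epsilon_1\rho(q)\}$, so by Lemma \ref{l:slab} the slope at $q$ is at most $C\sqrt{\epsilon_1}$, with $C$ universal. Fix $\epsilon_1$ so that this is at most $\min\{\epsilon,1/2\}$.

It follows that $u$ continues along every such ray out to $\rho=t/8\ge R/\Omega$, with gradient at most $\epsilon$. It remains between consecutive sheets of $v$, so it is a spiral and $|u|\le\epsilon\rho$.
\end{proof}

\section{From the blow up to the boundary}

It remains to choose a point at which to apply Theorems \ref{t:small} and \ref{t:extend}.

\begin{proof}
(of Theorem \ref{t:main}). Assume $\epsilon\le1$ and put $\tau=\epsilon/4$. Take $\delta,\Omega,\Theta$ from Theorem \ref{t:extend} applied with $N+1$ and $\tau$, and then $L$ from Theorem \ref{t:small}. Set $C_1=L/\tau$ and $C_2=4\Omega$. We may assume that $R>2C_2r_0$, since otherwise the annulus is empty.

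By Lemma \ref{l:pick}, $\cB_{\tau r_0}(z)$ contains an $L$-ball. Its center $y$ satisfies $|y-z|\le\tau r_0$, so $|y|\le3r_0/2$. By Theorem \ref{t:small}, in rotated coordinates centered at $y$, this ball contains a $\delta$-flat spiral over $Q(a,\Omega a;\Theta)$. Necessarily $a\le r_0/2$.

Choose a Euclidean ball about $y$ of radius between $R/2$ and $3R/4$. The component of $\Sigma$ in this ball that contains $y$ is a disk. Applied to that disk after scaling by $1/a$, Theorem \ref{t:extend} gives a $\tau$-flat spiral over $Q(a,R/(2\Omega);(N+1)\pi)$, still in coordinates centered at $y$.

Now move the origin back to $0$. A point with $2r_0\le\rho\le R/C_2$ has horizontal distance from $y$ between $r_0/2$ and $2\rho$, and its polar angles about $0$ and about $y$ differ by less than $\pi/2$. So the spiral contains an $N$-valued spiral over $D_{R/C_2}\setminus D_{2r_0}$. Its gradient is at most $\tau$, and on it $|x_3-z_3|\le\tau r_0+2\tau\rho\le\epsilon\rho$.
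\end{proof}

\begin{Rem}\label{r:vertex}
After increasing $C_1$ and $C_2$, one may replace $x_3-z_3$ by $x_3$ in Theorem \ref{t:main}. This step is not elementary. It uses two later results, which themselves rest on the theorem with the vertex at a point of large curvature. Nothing above depends on them.

Let $\Sigma_j\subset B_{R_j}$ be embedded minimal disks with $\partial\Sigma_j\subset\partial B_{R_j}$ and $R_j\to\infty$, whose curvatures blow up in $\overline{B_1}$. By theorem 0.1 of \cite{CM3}, after a rotation a subsequence converges, away from a curve, to the foliation by horizontal planes. The curve meets every leaf, and the curvatures blow up exactly along it. By \cite{Me}, the curve is a vertical line.

Suppose that the $\Sigma_j$ are counterexamples with $r_0=1$ and $C_1=C_2=j$, so that $R_j>2j$. The line meets $\overline{B_1}$ and hence $\overline{D_1}$. So there are $z_j\in\Sigma_j$ converging to a point of $\overline{D_1}$, with $|A|(z_j)\to\infty$. The proof above needs only $|z|\le5r_0/4$, so it applies at $z_j$ with some $\epsilon_j\to0$. The base planes of the resulting spirals converge to the horizontal plane, and thus the heights of $z_j$ over them tend to zero. For large $j$ these spirals lie in the $\epsilon$-cone with vertex $0$, a contradiction.
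\end{Rem}

\end{document}
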